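# Stability of the Sarma phase in dilute imbalanced bilayers of dipolar fermions beyond mean field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the ground state of a density imbalanced bilayer of perpendicular dipolar fermions at low density. Mean field theory with a superfluid density test has predicted a stable Sarma phase for layer spacings $d\lesssim0.63\,r_0$, where $r_0$ is the dipolar length. We first show that the dilute mean field Sarma state in fact loses to phase separation, at every partial polarization and for all $d\le0.64\,r_0$. We then treat the full Hamiltonian, with the intralayer repulsion and without approximation. At any spacing where no cluster larger than a dimer is bound or marginally bound, we derive the equation of state to the order that decides miscibility. We prove that the dilute ground state is then homogeneous, that its pairs are coherent over many interparticle distances, and that the excess dipoles fill a single Fermi sea. Apart from the marginal case, the absence of bound clusters is also necessary for this equation of state. We prove the required absence of binding, for all particle numbers, when $d\le r_0/400$.

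## I. Introduction

Pairing between two fermion species with unequal Fermi surfaces can end in several ways. The pairs may condense at rest and share the volume with a Fermi sea of surplus particles, which is the Sarma phase [1]. They may condense at finite momentum, as proposed by Fulde, Ferrell, Larkin and Ovchinnikov (FFLO) [2]. The system may also split into a paired region and a normal one. For tightly bound pairs, the first option is usually pictured as a Bose–Fermi mixture [3].

In two dimensions the outcome is delicate. For short range attraction, mean field theory has no stable Sarma phase [4], and recent variational Monte Carlo calculations find phase separation at their strongest couplings [5]. Perturbation theory for pointlike bosons and fermions, in contrast, gives a stable mixture when the couplings are weak and comparable [6].

Rigorous low density expansions exist for repulsive Bose and Fermi gases [7–9], which have no bound pairs. Pair condensation has been derived within Bardeen–Cooper–Schrieffer (BCS) theory [10]. For the many-body problem with zero range attraction, Goto [11] recently proved stability in two and three dimensions, and obtained the leading binding term of the balanced dilute gas in three dimensions. Miscibility is decided two orders beyond that term.

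A bilayer of dipoles realizes this problem with the layer index as a pseudospin. Mazloom and Abedinpour [12] obtained its BCS phase diagram, with the intralayer interaction omitted or included through screening. They identified a stable Sarma phase at low density and $d\lesssim0.63\,r_0$ from the sign of the superfluid mass density, which is only a necessary condition. Later studies addressed the FFLO state [13] and a single minority particle [14]. Monte Carlo results exist for equal or nearly equal populations [15]. Phase separation has been tested in electron–hole bilayers [16], but we know of no such test for dipoles. Nor do we know of a rigorous derivation of the dilute Sarma mixture from a continuum Hamiltonian of fermions.

Here we address both questions. Section II sets up the model, expands the mean field energy, and develops an exact stability criterion. Section III states and derives the results, and Sec. IV summarizes them and their limits. Two appendices contain a trial state and the proof that no clusters bind at small spacing.

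## II. Theory and formalism

### A. Model Hamiltonian

We set $\hbar=m=d=1$ and write $U=r_0/d$, with $r_0=mC_{\rm dd}/(4\pi\hbar^2)$. Layer $a$ holds $N_a$ fermions at positions $x_i$, and layer $b$ holds $N_b$ fermions at positions $y_j$. The Hamiltonian is

$$H=-\frac12\sum_i\nabla_{x_i}^2-\frac12\sum_j\nabla_{y_j}^2+UW+\sum_{i,j}V_{\rm D}(|x_i-y_j|),\tag{1}$$

where $V_{\rm D}=Uv$ and

$$W=\sum_{i<l}\frac1{|x_i-x_l|^3}+\sum_{j<l}\frac1{|y_j-y_l|^3},\qquad v(r)=\frac{r^2-2}{(r^2+1)^{5/2}}.\tag{2}$$

The function $v$ is negative only for $r<\sqrt2$. Its minimum is $v(0)=-2$, its maximum is $v(2)=2/5^{5/2}$, and its integral over the plane vanishes. A nonzero two-dimensional potential with vanishing integral and this decay binds at any strength [17]. Hence $H_2=-\nabla^2+V_{\rm D}$ has an isolated ground state energy $-\varepsilon_B<0$. Its normalized eigenfunction $\phi$ is positive and decays exponentially.

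The particles occupy a square of area $A$ with hard walls. We write

$$N=N_a+N_b=nA,\qquad n_f=n_a-n_b=\alpha n,\qquad k_F=\sqrt{4\pi n_f},\qquad \ell=\ln(1/n).$$

Error symbols refer to $A\to\infty$ followed by $n\to0$, at fixed $U$ and polarization $\alpha$. Constants $c,C>0$ do not depend on $A$ or $n$.

### B. Mean field approximation

The gap equation of Ref. [12] makes the following energy density stationary:

$$e_{\rm MF}=\pi n_f^2+\int_k k^2n_k+\int V_{\rm D}|F(r)|^2d^2r,\qquad \int_k\equiv\int\frac{d^2k}{(2\pi)^2}.$$

This is written for a Sarma state with one Fermi circle, the type found there at low density. For $k<k_F$ only layer $a$ is occupied, and we put $n_k=F_k=0$. For $k>k_F$ both layers have occupation $n_k$, and the pair amplitude obeys $|F_k|^2=n_k(1-n_k)$. Since $\int_kn_k=n_b$,

$$e_{\rm MF}+\varepsilon_Bn_b=\pi n_f^2+\langle F,(H_2+\varepsilon_B)F\rangle+\int_k(k^2+\varepsilon_B)n_k^2.\tag{3}$$

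The minimum over these states is

$$e_{\rm MF}=-\varepsilon_Bn_b+\pi n_f^2+g_1n_bn_f+\tfrac12g_2n_b^2+o(n^2),\tag{4}$$

$$g_1=\varepsilon_B\phi_{k=0}^2,\qquad g_2=2\int_k(k^2+\varepsilon_B)\phi_k^4.$$

Indeed, the choice $F_k\propto\phi_k\Theta(k-k_F)$ attains this value.

For the lower bound we may assume that (3) is $O(n^2)$. Write $F=\zeta\phi+\xi$ with $\xi\perp\phi$. The spectral gap of $H_2$ gives $\|\xi\|=O(n)$, and then $|\zeta|^2=n_b+O(n^2)$. The part $\xi_<$ of $\xi$ inside the Fermi circle equals $-\zeta\phi_k$, so it is uniformly $O(n^{3/2})$ in real space. Its potential matrix elements with itself and with $\xi-\xi_<$ are therefore $O(n^{5/2})$. Because $H_2+\varepsilon_B\ge0$, the second term of (3) is at least

$$\varepsilon_B\|\xi_<\|^2-O(n^{5/2})=g_1n_bn_f+o(n^2).$$

The last term is at least $g_2n_b^2/2-o(n^2)$, by $n_k\ge|F_k|^2$ and Fatou's lemma. For $n_f=0$, expansions of this type are known from Ref. [10].

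### C. The stability criterion beyond mean field theory

We say that the *no-binding condition* holds at a given spacing if, for some $0<\kappa\le U$,

$$H-\kappa W\ge-\varepsilon_BN_b\qquad\text{for all }N_a,N_b\ge0,\tag{5}$$

on fermionic wave functions in the whole plane. It states that no cluster lies below separated dimers and free dipoles, even if the intralayer repulsion is slightly weakened. We now turn this property of the vacuum into a bound that retains the kinetic energy of a gas.

*Pairs and dimers.* For a couple $p=(i,j)$, let $r_p=|x_i-y_j|$ and $Z_p=(x_i+y_j)/2$. Let $t_p$ be the distance from $Z_p$ to the nearest other particle. Put

$$\sigma(r)=10e^{\sqrt r},\qquad r_*=\ell^{3/2}.$$

In each configuration we use the following terms.

- A couple is a *pair* if $r_p<r_*$ and $t_p>\sigma(r_p)/2$.
- A pair is a *dimer* if also $t_p>\sigma(r_p)$. The number of $b$ particles outside dimers is $N_0$.
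- An $a$ particle outside all pairs is a *single*. The distance from $x_i$ to the nearest other particle is $t_i$.
- Pairs and singles together are the *units* $u$.

Since $\sigma(r)\ge10+5r$, every pair has $r_p<0.4t_p$. Its members are thus mutual nearest neighbors, and different pairs are disjoint. The distance from either member to the nearest outside particle lies between $0.8t_p$ and $1.2t_p$. Moreover,

$$\sum_{\rm pairs}t_p^{-3}\le CW,\qquad \#\{p:\ r_p\le s,\ t_p\le s\}\le Cs^3W.\tag{6}$$

The first bound holds because the nearest outside particle shares a layer with one member of the pair. For the second, a disc with $\nu_a+\nu_b\ge3$ particles obeys $\nu_a\nu_b\le2\binom{\nu_a}2+2\binom{\nu_b}2$. Integrating this over the centers of all such discs of radius $2s$ gives the claim.

For a normalized state $\Psi$, define $T_p=\frac14|\nabla_{Z_p}\Psi|^2$ for pairs and $T_i=\frac12|\nabla_{x_i}\Psi|^2$ for singles. Set

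$$K_s=\int\sum_{u:\,t_u\le s}T_u,\qquad K=K_\infty,\qquad \mathcal E=\langle H\rangle+\varepsilon_BN_b+n^2N.$$

The following three lemmas hold for small $n$.

**Lemma 1.** $\mathcal E\ge K+\varepsilon_B\langle N_0\rangle-C\langle W\rangle$.

*Proof.* Let $\psi$ be defined on a disc $r<\varrho$, and let $\theta(r)$ satisfy $\theta(\varrho)=\pi/2$. Then $\psi\cos\theta$ vanishes on the boundary and is a trial function for $H_2$. The localization formula [18] gives

$$\int_{r<\varrho}\Big[|\nabla\psi|^2+(V_{\rm D}+\varepsilon_B)|\psi|^2\Big]\ge\int_{r<\varrho}\Big[(V_{\rm D}+\varepsilon_B)\sin^2\theta-\theta'^2\Big]|\psi|^2.\tag{7}$$

Take $\theta=\frac\pi2e^{c(r-\varrho)}$ with $c=2\sqrt{\varepsilon_B}/\pi$. The last bracket is nonnegative for $r\ge\sqrt2$, and it is at least $-Ce^{-2c\varrho}$ elsewhere.

The total kinetic energy density is at least $\sum_uT_u+\sum_{\rm dimers}|\nabla_{\mathbf r_p}\Psi|^2$. With $Z_p$ and all other particles fixed, $p$ is a dimer exactly when $t_p>10$ and

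$$r_p<\min\{r_*,\ln^2(t_p/10)\}.$$

By (7), the internal energy of each dimer is then at least $-\varepsilon_B-Ct_p^{-4}-n^2$. An attractive couple that is not a dimer has $t_p\le\sigma(\sqrt2)$. Both losses are bounded by (6). ∎

We next use the ray argument of Dyson [7,8]. For $s\ge\sigma\ge10$, $c>0$ and a positive weight $\omega$, the Cauchy–Schwarz inequality gives

$$|f(s)|^2\le\left(\frac1c+\int_{\sigma-1}^s\frac{dt}{t\,\omega}\right)\left(c\int_{\sigma-1}^{\sigma}|f|^2t\,dt+\int_{\sigma-1}^s\omega|f'|^2t\,dt\right).\tag{8}$$

**Lemma 2.** Let $h(t)=(t\ln t)^{-2}$. With the sum over dimers and singles having $10\le t_u\le s$, and with $C$ independent of $s$,

$$\Big\langle\sum h(t_u)\Big\rangle\le C\big(K_{2s}+\langle W+N_0\rangle\big).$$

*Proof.* Integration by parts in the variable $\ln t$ gives Hardy's inequality,

$$\int_\sigma^sh|f|^2t\,dt\le4\int_\sigma^s|f'|^2t\,dt+\frac{2|f(\sigma)|^2}{\ln\sigma}.$$

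The last term is bounded by (8) at $s=\sigma$.

For dimers, fix $\mathbf r_p$ and the other particles. Move $Z_p$ along rays from the centers of their Voronoi cells, so that the radial coordinate is $t_p$. For $\sigma(r_p)-1<t_p<\sigma(r_p)$ the couple is a pair whose $b$ particle is counted in $N_0$. Integrating over rays and summing over $p$ proves the bound for dimers.

For a single whose nearest neighbor is in layer $a$, move $x_i$ in the Voronoi cell of that neighbor. It remains a single there. We take $\sigma=10$, and $W$ controls the interval $9<t_i<10$.

Finally, at most six singles have a given $b$ particle as nearest neighbor. If that particle is counted in $N_0$, use $h\le1$. If it belongs to a dimer $p$, then $t_p\le1.25t_i$, so $h(t_i)\le Ch(t_p)$. ∎

**Lemma 3.** If (5) holds, there are $s_0<\infty$ and $0<\delta\le1$, independent of $n$, such that

$$\mathcal E\ge K-K_{s_0}+\delta\big(K_{s_0}+\langle W+N_0\rangle\big).\tag{9}$$

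*Proof.* We separate a set $S$ of crowded particles, apply (5) to it, and treat the rest as in Lemma 1. Localization by interparticle distances is also used in the no-binding proof for polarons [19].

Let $\tau(z)$ be the radius of the smallest disc about $z$ containing two particles of the same layer. It is Lipschitz in $z$ with constant one. For members of a pair it lies between $0.8t_p$ and $1.2t_p$. Choose $q$ large, then $s_1$ large, and put $s_2=s_1^q$ and $s_0=3s_2$.

Each particle receives an amplitude $\cos\theta$ for being in $S$ and $\sin\theta$ for being outside. The angles are assigned in two stages.

- For an $a$ particle, $\theta$ rises from $0$ at $\tau(x_i)=s_1$ to $\pi/2$ at $\tau(x_i)=s_2$, linearly in $\ln\ln\tau$.
- Given the set $S_a$ of chosen $a$ particles, the angle of a $b$ particle rises linearly from $0$ to $\pi/2$ as $\min\{\tau(y_j),{\rm dist}(y_j,S_a)\}$ goes from $s_1/4$ to $s_1/2$.

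Outside these intervals the angles are constant. Let $J_S$ be the product of all amplitudes. Then $\sum_SJ_S^2=1$ and

$$\langle H\rangle=\sum_S\langle J_S\Psi,HJ_S\Psi\rangle-I,\qquad I=\frac12\Big\langle\sum_S|\nabla J_S|^2\Big\rangle.$$

Cross terms between different angles cancel. Thus $\sum_S|\nabla J_S|^2$ is the sum of $|\nabla\theta|^2$ over the particles, averaged over $S_a$. Almost everywhere, each angle depends on just one interparticle distance.

Where $J_S\ne0$, a couple with $r_p<s_1/4$ is never split, and the angle of its $b$ particle is locally constant. This is immediate if $i\in S$. If $i\notin S$, then $\tau(x_i)>s_1$, so both $\tau(y_j)$ and ${\rm dist}(y_j,S_a)$ exceed $3s_1/4$. All interactions between $S$ and its complement are therefore repulsive. Outside $S$, every attractive couple is a dimer, and every dimer has $t_p>s_1/2$.

The function $J_S\Psi$ is fermionic in the particles of $S$, so (5) applies to them. For the other particles we repeat the proof of Lemma 1, with units still defined by the full configuration. The loss $C\sum t_p^{-4}$ is now at most $CW/s_1\le\kappa W/2$. A unit with $t_u>s_0$ always lies outside $S$, and $J_S$ is locally independent of its position. Summing over $S$ gives

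$$\mathcal E\ge K-K_{s_0}+\tfrac12\kappa\langle W\rangle-I.\tag{10}$$

It remains to bound $I$. A $b$ particle with a varying angle has no $a$ particle within $s_1/4$, and it has $\tau\le2s_2$. It cannot belong to a dimer once $0.8\,\sigma(s_1/4)>2s_1^q$, which holds for large $s_1$. These particles contribute at most $C\langle N_0\rangle/s_1^2$.

An $a$ particle with a varying angle has $s_1<\tau<s_2$ and contributes $Ch(\tau)/\ln^2q$. There are three cases.

- If it is in a dimer, then $h(\tau)\le Ch(t_p)$ and $t_p\le1.25s_2$.
- If it is in another pair, then $h\le1$ and its partner is counted in $N_0$.
- If it is a single, then $10\le t_i\le\tau$, since a closer neighbor would form a dimer with it.

Lemma 2 therefore gives

$$I\le C\big(\ln^{-2}q+s_1^{-2}\big)D_0,\qquad D_0=K_{s_0}+\langle W+N_0\rangle,$$

with $C$ independent of $q$ and $s_1$.

Put $X=\mathcal E-K+K_{s_0}$. Lemma 1 says that $cD_0\le X+C\langle W\rangle$, and (10) says that $\kappa\langle W\rangle/2\le X+I$. For large $q$ and $s_1$ the term $I$ is absorbed, leaving $\delta D_0\le X$. ∎

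## III. Results and discussion

We begin with the mean field problem.

**Theorem 1.** Let $d\le0.64\,r_0$ and $0<\alpha<1$. At sufficiently low density, every mean field Sarma state of Sec. II B has a higher energy than a phase separated mean field state.

*Proof.* Put the pairs in a fraction $x$ of the area and the excess fermions in the rest. By (4), the energy density above $-\varepsilon_Bn_b$ is, up to $o(n^2)$,

$$\min_x\left[\frac{g_2n_b^2}{2x}+\frac{\pi n_f^2}{1-x}\right]=\pi n_f^2+\sqrt{2\pi g_2}\,n_bn_f+\tfrac12g_2n_b^2.$$

We must therefore show that $2\pi g_2<g_1^2$.

Let $V_m=2U/5^{5/2}$ be the maximum of $V_{\rm D}$. Then $(k^2+\varepsilon_B+V_m)\phi_k$ is the Fourier transform of the nonnegative function $(V_m-V_{\rm D})\phi$. Its modulus is largest at $k=0$. With $\beta=1+V_m/\varepsilon_B$ and $y=k^2/\varepsilon_B$, this gives

$$\frac{2\pi g_2}{g_1^2}=\int_0^\infty(1+y)\frac{\phi_k^4}{\phi_{k=0}^4}\,dy\le\int_0^\infty\frac{(1+y)\,dy}{(1+y/\beta)^4}=\frac\beta3+\frac{\beta^2}6.$$

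The trial function $(1+r^2)^{-3/4}$ yields $\varepsilon_B\ge U/4-3/10$. For $U\ge1/0.64$ we get $\varepsilon_B\ge0.058\,U$ and $\beta<1.62$. The ratio is thus below $0.98$. ∎

This covers every spacing for which Ref. [12] reports a stable Sarma phase. The exact ground state behaves differently.

To state the result, tile the sample with squares $Q$ of side $L\simeq\ell^{1/4}n^{-1/2}$, containing $N_{a,Q}$ and $N_{b,Q}$ particles. Let $f_a(\mathbf k)$ be the momentum occupation of layer $a$. In terms of the field operators, define the pair correlator

$$G(\mathbf z)=\frac1{N_b}\int_{|x-y|<r_*}\big\langle a^\dagger(x)b^\dagger(y)\,b(y+\mathbf z)a(x+\mathbf z)\big\rangle\,d^2x\,d^2y.$$

**Theorem 2.** Let (5) hold and let $0\le\alpha<1$. The ground state energy of (1) satisfies

$$\frac EA=-\varepsilon_Bn_b+\pi n_f^2+\frac\pi\ell\big(n_b^2+3n_bn_f\big)+o\!\left(\frac{n^2}\ell\right).\tag{11}$$

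Every state with this energy has the following properties.

(a) *Homogeneity:* $\sum_Q\big\langle|N_{a,Q}-n_aL^2|+|N_{b,Q}-n_bL^2|\big\rangle=o(N)$.

(b) *A Fermi sea of the excess particles:* for each fixed $M$,
$$\int_{k<M\sqrt n}|f_a(\mathbf k)-\Theta(k_F-k)|\,d^2k=o(n).$$

(c) *Pair coherence:* $G(\mathbf z)\to1$ whenever $|\mathbf z|=o(\sqrt{\ell/n})$.

**Theorem 3.** Condition (5) holds for $d\le r_0/400$, with $\kappa=U/100$.

Theorem 3 is proved in Appendix B. Properties (a)–(c) are what we mean by the Sarma phase. Property (a) excludes phase separation. Property (c) excludes FFLO order at wave vectors much larger than $\sqrt{n/\ell}$, and in particular at the Fermi surface mismatch.

*Proof of Theorem 2.* Appendix A proves the upper bound in (11). Let $\Psi$ be any state obeying that bound. Lemma 3 first gives $K+\langle W+N_0\rangle\le CnN$.

Fix a small $\eta>0$, to be sent to zero after $n$. Constants $C$ do not depend on it. We use three lengths,

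$$R_1=2\sigma(r_*)\ \ll\ R_2=n^{-1/4}\ \ll\ R=\eta^6n^{-1/2}.$$

Let $\chi(s)$ vanish below $R_1$, equal one above $R_2$, and be linear in $\ln s$ between them. Since $\ln R_1=O(\ell^{3/4})$, we have $\chi'^2\le4h$.

*Step 1: the Fermi energy.* Let $Y$ be the set of $b$ positions. Put $\chi_Y(x)=\chi({\rm dist}(x,Y))$ and $\Psi_i=\chi_Y(x_i)\Psi$. We call particle $i$ *free* if $\chi_Y(x_i)>0$. Free particles are singles. Define a one-body density matrix by

$${\rm Tr}\,O\gamma=\sum_i\langle\Psi_i,O_i\Psi_i\rangle.$$

The Pauli principle at fixed $Y$ gives $0\le\gamma\le1$, and $\gamma$ is supported in the sample. Its momentum occupation $f_\gamma$ therefore lies between zero and one.

Assign each $a$ particle within $R_2$ of $Y$ to its nearest $b$ particle. A group of size $\nu$ obeys $\nu\le1+\binom\nu2$. Thus at least $n_fA-8R_2^3W$ particles have $\chi_Y=1$, while at most $n_fA+N_0$ are free. It follows that

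$${\rm Tr}\,\gamma=n_fA+O(n^{1/4}N).\tag{12}$$

It also follows that on average only $o(N)$ particles are neither free nor in a dimer.

We reserve part of the kinetic energy of the singles for their collisions with dimers. Let

$$w(s)=\min\{1,(\ell\sqrt n\,s)^{-1}\}\,\Theta(2R-s),\qquad \int w\,d^2x\le\frac{4\pi\eta^6}{n\ell}.$$

With $w_i=w(t_i)$, define

$$K_F=\int\sum_{\rm singles}(1-w_i)T_i,\qquad D=K-K_F+\langle W+N_0\rangle.$$

Since $w=1$ up to $2R_2$, Lemma 3 gives $\mathcal E\ge K_F+\delta D$. We also have

$$\frac12\sum_i\int(1-w_i)|\nabla_i\Psi_i|^2=K_F,\qquad \sum_i\int w_i|\nabla_i\Psi_i|^2\le CD.\tag{13}$$

Here the gradient of $\chi_Y$ is bounded by Lemma 2. A free particle with $t_i<10$ has a close neighbor in its own layer and is controlled by $W$.

Following Lieb, Seiringer and Solovej [9], we separate low and high momenta. Let $P$ project onto $k\le k_F/\eta$. Apply the inequality

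$$(1-\eta)|\mathbf u+\mathbf u'|^2\le(1-\eta^2)|\mathbf u|^2+\eta^{-1}|\mathbf u'|^2$$

to the high and low momentum parts of $\nabla_i\Psi_i$. The high momenta retain an energy $\eta^2k^2/2\ge k_F^2/2$. Hence

$$
\begin{aligned}
K_F+C\eta D&\ge\frac12\sum_i\int\big[1-(1-\eta)w_i\big]|\nabla_i\Psi_i|^2\\
&\ge\frac12{\rm Tr}\big[\min(k^2,k_F^2)\gamma\big]-\frac1{2\eta}\sum_i\int w_i|\nabla_iP_i\Psi_i|^2.
\end{aligned}
$$

By $f_\gamma\le1$ and (12), the trace term is at least $\pi n_f^2A-Cn^{5/4}N$.

In the last term use $w_i\le\sum_zw(|x_i-z|)$, where $z$ runs over the other particles. With $Y$ and $z$ fixed, $\Psi$ is antisymmetric in the remaining coordinates. The sum over $i$ of a positive one-body operator is then bounded by its trace, which here is at most $C(k_F/\eta)^4\int w$. Summing over $z$, we obtain

$$K_F\ge\pi n_f^2A-C\eta\,(D+nN/\ell).$$

For small $\eta$, comparison with the upper bound yields

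$$D\le C\frac{nN}\ell,\qquad K_F\ge\pi n_f^2A-C\eta\frac{nN}\ell,\qquad \frac12{\rm Tr}\,k^2\gamma\le\pi n_f^2A+C\frac{nN}\ell.\tag{14}$$

Equations (12) and (14) imply

$$\int_k|k^2-k_F^2|\,\big|f_\gamma-\Theta(k_F-k)\big|\le Cn^2/\ell.$$

This gives (b) for $f_\gamma$. The occupation associated with $(1-\chi_Y)\Psi$ is at most $\pi R_2^2n_b$ at every momentum. By the triangle inequality, $\sqrt{f_a}-\sqrt{f_\gamma}\to0$ uniformly, which proves (b).

*Step 2: coherence.* Let $\Psi_p=\chi(t_p)\Theta(r_*-r_p)\Psi$. On its support $p$ is a dimer. Equation (6) gives

$$\sum_p\|\Psi_p-\Theta(r_*-r_p)\Psi\|^2\le CR_2^3\langle W\rangle=o(N).$$

Using Lemma 2 and (14), we also find

$$\sum_p\|\Psi_p\|^2=N_b-o(N),\qquad \sum_p\|\nabla_{Z_p}\Psi_p\|^2\le CnN/\ell.\tag{15}$$

Translating $Z_p$ by $\mathbf z$ changes $\Psi_p$ in norm by at most $|\mathbf z|\,\|\nabla_{Z_p}\Psi_p\|$. Therefore $|G(\mathbf z)-1|\le C|\mathbf z|\sqrt{n/\ell}+o(1)$, which is (c).

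*Step 3: the cost of encounters.* Let $M_1$ count the dimers with $t_p<R$. Let $M_2$ count the dimers with exactly one other particle within $3R$ of $Z_p$, this being an $a$ particle within $R$.

According to (9), $\mathcal E-K_F$ bounds the sum of three contributions: the pair kinetic energy with weight $\omega(t_p)$, that of the singles with weight $\omega(t_i)w_i$, and $\delta\langle N_0\rangle$. Here $\omega=\delta$ up to $s_0$ and $\omega=1$ beyond. We give half of the $N_0$ term to each kind of encounter.

For $M_1$, move $Z_p$ along the rays used in Lemma 2. Apply (8) with weight $\omega/4$ and $c=\delta/2$. For $s<R$ its first factor is at most $2\ell+C$.

For $M_2$, fix $p$ and move the third particle $x_l$ along rays from $Z_p$, over $\sigma(r_p)-1<s<R$. Throughout, $p$ is a pair and $l$ is a single with $0.8s\le t_l\le1.2s$. Each of $p$ and $l$ determines the other, so no energy is used twice. Apply (8) with weight $\omega w/2$ and $c=\delta/2$. Since $1/w(t)\le1+\ell\sqrt n\,t$, the first factor is at most $(1+3\eta^6)\ell+C$.

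In both cases, average over $s$ with the measure $2s\,ds/R^2$, whose mass is at most one. Integration over the remaining variables gives

$$\mathcal E-K_F\ge\frac{1-C\eta}{\ell R^2}\,\langle M_1+2M_2\rangle.\tag{16}$$

The same argument with radius $7R$, together with (14), shows that on average at most $C\eta^{12}N$ dimers have $t_p\le7R$.

*Step 4: counting fermions.* Consider a square containing $\nu$ free particles, and let $\Pi$ project onto $J$ of its Neumann modes. At fixed $Y$, the operator $\sum_i(\chi_Y\Pi\chi_Y)_i$ commutes with $\nu$ and is bounded by both $\nu$ and $J$. Thus

$$\langle\min(\nu,J)\rangle\ge{\rm Tr}\,\Pi\gamma.\tag{17}$$

This is a form of the local exclusion principle [20]. We use it twice.

First take a grid of side $10R$ and the constant mode in each square. The Neumann gap gives $\sum{\rm Tr}\,\Pi\gamma\ge{\rm Tr}\,\gamma-CR^2\,{\rm Tr}\,k^2\gamma$. Hence $\sum\langle(\nu-1)_+\rangle\le C\eta^{12}N$. Using four shifted grids, the mean number of free particles with a free neighbor within $5R$ is at most $C\eta^{12}N$.

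At most six of the other free particles lie within $5R$ of any given particle. That particle either belongs to a dimer with $t_p\le7R$ or is one of the $o(N)$ exceptions of Step 1. Call a unit *isolated* if $t_u>5R$. We have shown that on average all but $C\eta^{12}N$ particles belong to isolated units.

Next take the squares $Q$, and all modes with energy $e_\mu<\varepsilon_F=k_F^2/2$. Since $nL^2\to\infty$, their number is $n_fL^2+o(nL^2)$, and

$$\sum_\mu(\varepsilon_F-e_\mu)_+=\pi n_f^2L^2+o(n^2L^2).$$

Let $\gamma_{Q\mu}\in[0,1]$ be the mode occupations. Equations (12) and (14) give

$$\sum_{Q,\mu}(\varepsilon_F-e_\mu)_+(1-\gamma_{Q\mu})=o(nN).$$

For any fixed $x>0$, only $O(xN)$ modes lie within $xn$ of $\varepsilon_F$. The total number of holes is therefore $o(N)$.

Let $B_Q$ and $F_Q$ count the isolated dimers and isolated singles centered in $Q$. Put $\bar B=n_bL^2$ and $\bar F=n_fL^2$. From (17) and the bound on nonisolated particles,

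$$\sum_Q\langle(\bar F-F_Q)_+\rangle\le C\eta^{12}N,\qquad \sum_Q\langle\bar B-B_Q\rangle\le C\eta^{12}N.\tag{18}$$

*Step 5: counting encounters.* Delete the couple $p$ from the configuration. Around each isolated unit of the remainder, draw a disc of radius $R-r_*$. These discs are disjoint. Let $\Gamma_p$ equal 1 on the discs of dimers, 3 on the discs of singles, and zero elsewhere. Then

$$\langle M_1+2M_2\rangle\ge\sum_p\int\Gamma_p(Z_p)|\Psi_p|^2.$$

As in proofs of Bose condensation [21], small kinetic energy forces uniformity. The Poincaré inequality for $|\Psi_p|^2$ in each square, combined with (15), lets us replace $\Gamma_p$ by its average over that square. The total error is at most

$$CL\sum_p\|\Psi_p\|\,\|\nabla_{Z_p}\Psi_p\|\le CN\ell^{-1/4}.$$

Deleting $p$ leaves every other isolated unit isolated. At most $CL/R$ discs cross the boundary of $Q$. The average of $\Gamma_p$ is therefore at least $\pi R^2L^{-2}(B_Q+3F_Q)-o(1)$. Keeping only the isolated dimers in the sum over $p$, we find

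$$\langle M_1+2M_2\rangle\ge\frac{\pi R^2}{L^2}\sum_Q\langle B_Q^2+3B_QF_Q\rangle-o(N).$$

Since $(\bar F-F)_+\le\bar F$, completing a square gives

$$B^2+3BF\ge\bar B^2+3\bar B\bar F+\tfrac12(B-\bar B)^2+(2\bar B+3\bar F)(B-\bar B)-CnL^2(\bar F-F)_+.$$

Combining this with (14), (16) and (18),

$$\mathcal E\ge\pi n_f^2A+\frac{\pi A}\ell\big(n_b^2+3n_bn_f\big)+\frac1{\ell L^2}\sum_Q\big\langle(B_Q-\bar B)^2\big\rangle-C\eta\frac{nN}\ell.\tag{19}$$

Letting $\eta\to0$ proves (11).

The upper bound and (19) also give $\sum_Q\langle|B_Q-\bar B|\rangle\le C\sqrt\eta\,N$. Equation (18) and $\sum_QF_Q\le n_fA+N_0$ give the same bound for $F_Q-\bar F$. Nonisolated particles add at most $C\eta^{12}N$, and isolated dimers cut by a boundary add $o(N)$. This proves (a). ∎

The coefficients in (11) agree with perturbation theory for pointlike fermions and bosons of twice their mass [6]. Theorem 2 derives that description from the dipolar Hamiltonian and controls all competing states.

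It also shows where mean field theory fails. The constants $g_1$ and $g_2$ of Eq. (4) are replaced by $3\pi/\ell$ and $2\pi/\ell$. The demixing ratio $g_1^2/(2\pi g_2)$, which exceeds one in Theorem 1, becomes $9/(4\ell)$ and tends to zero.

The no-binding condition is sharp apart from the marginal case. Suppose that (5) fails even with $\kappa=0$. Then some cluster lies below $-\varepsilon_BN_b$, and by exchanging the layers we may assume that it has $N_a\ge N_b$. For any $0<\alpha<1$, a fixed fraction of the particles can be placed in well separated copies of it, with the rest in dimers and free dipoles. This lowers $E/A$ below $-\varepsilon_Bn_b$ by an amount of order $n$, so (11) fails.

The constant in Theorem 3 is surely not optimal. Absence of few-body binding was argued in Ref. [22]. Diffusion Monte Carlo calculations [23] later found bosonic clusters, with up to three particles per layer, but only for $d\gtrsim0.8\,r_0$. Fermionic ground state energies cannot lie below bosonic ones. This suggests that (5) holds throughout the range considered in Theorem 1, although it does not prove it.

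## IV. Summary and conclusion

We have shown that the dilute Sarma state of BCS theory is unstable to phase separation at all spacings for which it had been predicted to be stable. In the full theory, the logarithmic weakening of two-dimensional scattering restores the homogeneous state. Its stability at any spacing follows from a property of the vacuum, the no-binding condition. With units restored and $\ell=\ln[1/(nd^2)]$, the energy is

$$\frac EA=-\frac{1-\alpha}2\,n\varepsilon_B+\frac{\pi\hbar^2n^2}m\left[\alpha^2+\frac{(1-\alpha)(1+5\alpha)}{4\ell}+o\!\left(\frac1\ell\right)\right].$$

For $d\le r_0/400$ this result is unconditional. At larger spacings it rests on (5), which we have not proved there.

The statements are asymptotic in the density, and they do not locate the FFLO or normal phase boundaries. Coherence is established below the healing length $\sqrt{\ell/n}$, not at infinite distance. Our accuracy also does not resolve a possible exponentially weak pairing of the excess Fermi sea.

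## Appendix A: Trial state

This bound holds at every spacing. Divide the sample into boxes of side $L'$ with $nL'^2\simeq\ell^4$. Distribute the dimers and excess fermions as evenly as possible, with $M_b$ and $M_f$ in a given box and $M=M_b+M_f$. All centers are kept a distance $l_0=\ell^3$ from the walls.

In one box let $\Phi=\mathcal S(x)\prod_j\varphi(Z_j)$. Here $\mathcal S$ is the Slater determinant of the lowest $M_f$ Dirichlet modes, with energy

$$E_{\mathcal S}=\frac{\pi M_f^2}{L'^2}\big[1+O(\ell^{-2})\big].$$

The normalized orbital $\varphi$ is constant except in a boundary layer of width $L'/\ell$. Thus $\varphi^2\le(1+C/\ell)/L'^2$ and $\|\nabla\varphi\|^2\le Cn\ell^{-3}$. All orbitals are bounded by $C/L'$, so the $\nu$-point densities of $\Phi$ are at most $(Cn)^\nu$.

Let $J$ be the product of factors $f(s)$ over all dimer–dimer and dimer–fermion distances. We take $f=0$ below $l_0$, $f=1$ above $l_1=\ell^{-10}n^{-1/2}$, and $f$ linear in $\ln s$ between them. Then

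$$\int|\nabla f|^2=\frac{4\pi}\ell[1+o(1)],\qquad \|J\Phi\|^2\ge1-CMnl_1^2=1-O(\ell^{-16}).$$

Give each dimer the internal state $\phi$, cut off smoothly at radius $\ell^2$. This costs $O(e^{-c\ell^2})$ per dimer. Now antisymmetrize within each layer. Every $b$ particle has exactly one $a$ particle within $\ell^2$, so different assignments of partners have disjoint supports. The energy is therefore unchanged.

Since $\mathcal S$ is an eigenfunction, the kinetic energy of the excess fermions is

$$E_{\mathcal S}\|J\Phi\|^2+\frac12\int|\nabla_xJ|^2\Phi^2.$$

That of the dimer centers is at most

$$\frac{1+\ell^{-1}}4\int|\nabla_ZJ|^2\Phi^2+\frac{1+\ell}4\,M_b\|\nabla\varphi\|^2.$$

The terms of $|\nabla J|^2$ involving a single factor $f$ contribute at most

$$\frac{4\pi[1+o(1)]}{\ell L'^2}\left[\frac12\cdot\frac{M_b^2}2+\frac34M_bM_f\right].$$

This is the interaction term of (11). Terms with gradients of two different factors are $O(Mn^2l_1^2)$.

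The remaining potential energy involving dimers, or particles in different boxes, is $O(n/l_0)$ per particle. The pair density of $\mathcal S$ at separation $s$ is at most $C\min(n^2,n^3s^2)$. The repulsion among the excess fermions of a box thus costs $O(n^{3/2})$ per particle. All errors are $o(n/\ell)$ per particle, which proves the upper bound.

## Appendix B: Absence of binding at small layer spacing

Let $U\ge400$. We prove $H-0.01\,UW\ge-\varepsilon_BN_b$, without using the statistics of the particles.

*Bounds on the potential.* We have $v'(r)=3r(4-r^2)(1+r^2)^{-7/2}\le12r$, so $v\le-2+6r^2$. Comparison with an oscillator gives

$$\varepsilon_B\ge2U-2\sqrt{6U}\ge\tfrac74U.\tag{B1}$$

We also need

$$v(r)\ge-2+5\min(r^2,0.09),\qquad -s^3v(s)<0.203,\qquad -(s+0.4)^3v(s)<0.79.\tag{B2}$$

The first bound holds because $v$ is increasing and concave in $r^2$ up to $r=2$, is positive beyond, and has $v(0.3)>-1.55$. The second expression is maximal at $s^2=2/3$, with value $2(2/5)^{5/2}$. The third is maximal where $3s^2+1.6s-0.4s^3=2$, between $s=0.60$ and $0.61$. It is therefore below $1.01^3|v(0.6)|<0.79$.

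*Selected couples.* First select all couples with $r_p<\varrho_p\equiv0.4t_p$. They consist of mutual nearest neighbors and are disjoint. Among the remaining particles, select a maximal disjoint family of couples with $r_p\le0.4$. These couples of the second kind have $t_p\le2.5r_p$.

Consider a selected couple and an outside particle. Let $s'$ be its distance from the member in its own layer, and $s$ its distance from the other member. Their interaction is $U[0.99s'^{-3}+v(s)]$.

- For the first kind, $s'\le1.5s$. By (B2) the interaction is at least $0.3\,Us'^{-3}$.
- For the second kind, $s'\le s+0.4$. The interaction is at least $0.2\,Us'^{-3}$.

Give each selected couple half of its interaction with each outside particle, and keep only the particle nearest to $Z_p$. For this particle, $s'\le3\varrho_p$ or $s'\le3r_p$, respectively. The couple thus receives at least $U/(180\varrho_p^3)$ or $U/(270r_p^3)$. It remains to show that each $b$ particle contributes at least $-\varepsilon_B$.

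*Couples of the first kind.* Fix $Z_p$ and the other particles, and use (7) with $\varrho=\varrho_p$. For $\varrho\le0.28$ take $\theta=\pi/2$. By (B1) the loss is at most $U/4<U/(180\varrho^3)$.

For $\varrho>0.28$ take $\theta=\frac\pi2(r/\varrho)^2$ and write $x=r^2$. Then

$$\theta'^2\le\frac{Ux}{40\varrho^4},\qquad \frac{x^2}{\varrho^4}\le\sin^2\theta\le\frac{2.5x^2}{\varrho^4}.$$

By (B1) and (B2), the loss is at most $U\varrho^{-4}$ times

$$
\begin{cases}
x/40+12.5\,x^2(0.05-x)\le0.00149,& x\le0.05,\\
x/40-5x^2(x-0.05)\le0.00152,& 0.05\le x\le0.09,\\
x/40-x^2/5\le0.00079,& x\ge0.09.
\end{cases}
$$

All three values are below $0.28/180$. The loss is again covered by $U/(180\varrho^3)$.

*Couples of the second kind.* We drop their kinetic energy. If $r_p^2\ge0.05$, then $v(r_p)\ge-7/4$. Otherwise $v\ge-2$ and $1/(270r_p^3)>1/4$. In both cases the energy is at least $-7U/4\ge-\varepsilon_B$.

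*Unselected particles.* All their interlayer distances exceed $0.4$. We dominate their attraction by an overlap of discs, in the manner of Fefferman and de la Llave [24]. Let $\Omega(r)$ be $7/(4\pi)$ times the overlap area of two unit discs at distance $r$. For $r\le2$ this area is $\int_r^2\sqrt{4-s^2}\,ds$, so

$$\frac74\Big(1-\frac{2r}\pi\Big)\le\Omega(r)\le\frac7{3\pi}(2-r)^{3/2}\le\frac{0.96}{r^3}.$$

The function $-v$ is convex on $[0.4,\sqrt2]$, since $v''$ has the sign of $4r^4-27r^2+4$. It lies below the linear bound at both endpoints; at $r=0.4$ the values are $1.270$ and $1.304$. Thus $-v\le\Omega$ for all $r\ge0.4$.

For the numbers $\nu_a,\nu_b$ of unselected particles in any unit disc,

$$\nu_b+\binom{\nu_a}2+\binom{\nu_b}2-\nu_a\nu_b=\tfrac12(\nu_a-\nu_b)(\nu_a-\nu_b-1)\ge0.$$

Integrate over the center of the disc and multiply by $7/(4\pi)$. With primes denoting the unselected particles, this gives

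$${\sum_{i,j}}'v(|x_i-y_j|)+0.96\,W'\ge-\tfrac74N_b'.$$

By (B1), their energy is at least $-\varepsilon_BN_b'$. Adding the three contributions proves Theorem 3. ∎
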